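\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{\bf Infinitely many high-order poles and the sharp instability time for the nonlinear Schr\"odinger equation under nonzero boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the focusing nonlinear Schr\"odinger (NLS) equation with multiple high-order poles on a background of amplitude $q_0$ are studied. Their construction is extended from finitely many poles to any bounded family of poles $k_j$, of orders $n_j$, with $\sum n_j\Im k_j<\infty$. The solutions are smooth and bounded for all norming constants. The main result is that the linearized flow around each of them grows at most like $Ce^{2q_0^2|t|}$ in Sobolev norms, which is the rate of the bare background. The constant depends on the spectral data only through bounds for $\sup|k_j|$ and $\sum n_j\Im k_j$, and poles on the branch cut are allowed. The rate is attained unless $iq_0/\sqrt2$ is a pole. Under the same condition, a generic localized perturbation of size $\varepsilon$ is shown to reach a fixed small size at time $(2q_0^2)^{-1}(\log\frac1\varepsilon+\frac14\log\log\frac1\varepsilon)+O(1)$.

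\medskip
\noindent\emph{Key words:} Focusing nonlinear Schr\"odinger equation; Nonzero boundary conditions; Riemann-Hilbert problem; High-order poles; Modulational instability.
\end{abstract}

\section{Introduction}

Exact solutions of integrable equations serve as models for coherent waves in fluids and optics. For this purpose one needs to know that they are regular, and how long they survive a small disturbance. The second question is pressing for the focusing NLS equation \cite{ZS72}
\begin{equation}\label{nls}
iq_t+q_{xx}+2(|q|^2-q_0^2)q=0
\end{equation}
under the nonzero boundary conditions (NZBCs)
\begin{equation}\label{bc}
\lim_{x\to\pm\infty}q(x,t)=q_\pm,\qquad |q_\pm|=q_0>0,
\end{equation}
because the background itself is modulationally unstable, with maximal growth rate
\[
\gamma=2q_0^2 .
\]

The first breathers satisfying \eqref{bc} were found by Kuznetsov \cite{Kuz} and Ma \cite{Ma}. Biondini and Kova\v{c}i\v{c} \cite{BK} formulated the Riemann-Hilbert (RH) problem with simple poles, and Pichler and Biondini \cite{PB} treated double poles. Yang, Tian and Li \cite{YTL} reduced the case of finitely many poles of arbitrary orders to a linear system and wrote the solution as a ratio of determinants. They did not prove that the denominator is nonzero, as had been done on the zero background in \cite{ZTYH}. Bilman and Miller \cite{BM} introduced a robust transform that handles high-order poles and rogue waves by iterated Darboux transformations. Infinitely many solitons on the zero background were considered in \cite{Kam}, and breather gases were obtained as continuum limits in \cite{WZMY}.

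Less is known about perturbations of these solutions. Long-time asymptotics for a fixed initial datum were derived in \cite{BMa,BLM,ZGW}, but they do not address the limit of small perturbations. The Peregrine and Kuznetsov-Ma breathers are unstable in Sobolev spaces \cite{Mun,AFM}. A numerical Floquet analysis of the latter found only unstable modes that stem from the background \cite{Cue}. Haragus and Pelinovsky \cite{HP} constructed solutions of its linearized equation and left their completeness open. The Akhmediev breather shows that this point is delicate, since the usual squared eigenfunctions miss some of its unstable modes \cite{GS}. The closest earlier work is \cite{BM}. There the linearized equation is solved by contour integrals of squared eigenfunctions, in the spirit of Kaup \cite{Kaup}, and the instability of the Peregrine solution is identified with that of the background. To our knowledge, a sharp bound for the norm of the linearized flow on the line has not been published even for the Kuznetsov-Ma breather.

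In this work the solutions of \cite{YTL} are proved to be regular, and their construction is extended to infinitely many poles of unbounded orders. For this whole class we prove that the linearized propagator $U(t,s)$ satisfies
\[
\|U(t,s)\|_{H^m\to H^m}\le Ce^{\gamma|t-s|},
\]
where $C$ depends only on $q_0$, $m$ and bounds for $\sup|k_j|$ and $\sum n_j\Im k_j$. The energy method gives only the rate $2\sup|q|^2$, which can be arbitrarily large. We also prove matching lower bounds and determine the nonlinear instability time up to $O(1)$. The idea of integrating squared eigenfunctions outside a disc containing all singularities is taken from \cite{BM}. The new step is to estimate these integrals without computing any residue, using only the maximum principle for the entire transfer matrix. This is why the number and the orders of the poles do not enter the constants.

The paper is organized as follows. Section 2 recalls the RH problem, the Darboux transformation and the linearized equation. Section 3 constructs the solutions (Theorem \ref{T1}). Section 4 estimates the linearized flow (Theorem \ref{T2}). Section 5 gives the instability time (Theorem \ref{T3}) and three special cases. Section 6 contains the conclusions.

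\section{Riemann-Hilbert problem for the focusing NLS equation}

\subsection{Spectrum analysis}
A star denotes entrywise conjugation, a dagger the Hermitian adjoint, and $M_1,M_2$ the columns of a matrix $M$. Equation \eqref{nls} is the compatibility condition of $\phi_x=X\phi$, $\phi_t=T\phi$, where
\begin{equation}\label{lax}
X=ik\sigma_3+Q,\quad T=-2kX+i\sigma_3(Q_x+|q|^2-q_0^2),\quad
Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},
\end{equation}
and $\sigma_j$ are the Pauli matrices. Let $\lambda=\sqrt{k^2+q_0^2}$, with the cut $i[-q_0,q_0]$ and $\lambda\sim k$ at infinity. With $z=k+\lambda$ one has
\[
k=\tfrac12(z-q_0^2/z),\qquad \lambda=\tfrac12(z+q_0^2/z).
\]
For a constant solution $p$ with $|p|=q_0$, write $Q_0,X_0$ for $Q,X$. Its Lax pair is solved by $Ye^{i\theta\sigma_3}$, where
\[
Y(z)=I+\frac iz\sigma_3Q_0,\qquad \theta(x,t)=\lambda(x-2kt),\qquad \det Y=1+\frac{q_0^2}{z^2}.
\]
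The spectral projectors of $X_0$ for the eigenvalues $\pm i\lambda$ are $\Pi_\pm=\frac12(I\pm X_0/(i\lambda))$.

\subsection{Riemann-Hilbert problem}
Fix $q_-$, distinct points $z_j$ with $\Im z_j>0$ and $|z_j|>q_0$, and principal parts
\[
\rho_{z_j}(z)=\sum_{l=1}^{n_j}\frac{\rho_{j,l}}{(z-z_j)^l},\qquad \rho_{j,n_j}\ne0 .
\]
The $\rho_{j,l}$ are the norming constants. The points $k_j=k(z_j)$ lie in the upper half-plane, off the cut. Each $z_j$ has a partner $\hat z_j=-q_0^2/z_j^*$, whose coefficients are not free. The symmetry of the scattering data \cite{BK,YTL} requires that
\begin{equation}\label{adm}
\rho_{\hat z_j}\ \text{ is the principal part at }\hat z_j\text{ of }\ -\frac{q_-^*}{q_-}\,\rho_{z_j}(-q_0^2/z^*)^* .
\end{equation}
The reflectionless RH problem asks for a meromorphic matrix $M(x,t;z)$ with the following properties.
\begin{enumerate}[(1)]
\item $M=I+O(1/z)$ at infinity, and $M=\frac iz\sigma_3Q_-+O(1)$ at $0$.
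\item Apart from $0$, the column $M_1$ has poles only at the points $v\in\{z_j,\hat z_j\}$, and $M_2$ only at their conjugates.
\item $M_1-\rho_v(z)e^{-2i\theta}M_2$ is analytic at $v$, and $M_2+\rho_v(z^*)^*e^{2i\theta}M_1$ is analytic at $v^*$.
\end{enumerate}
The potential is $q=-i\lim_{z\to\infty}zM_{12}$. For finitely many poles, inserting the partial fractions of the first row of $M$ into (3) gives the square linear system of \cite{YTL}.

\subsection{Darboux transformation}
We use the classical dressing step \cite{ZS79}; see also \cite[Section 2]{HP}.

\begin{prop}\label{dress}
Let $q$ be a smooth solution of \eqref{nls}, let $\Im\kappa>0$, and let $\varphi\ne0$ be a vector solution of its Lax pair at $k=\kappa$. Put
\[
P=\frac{\varphi\varphi^\dagger}{|\varphi|^2},\qquad d(k)=I-\frac{\kappa-\kappa^*}{k-\kappa^*}P .
\]
Then $q-4(\Im\kappa)P_{12}$ is a smooth solution of \eqref{nls}, and multiplication by $d(k)$ maps solutions of the old Lax pair to solutions of the new one.
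\end{prop}

Note that $|P_{12}|\le\frac12$, $d(k)^{-1}=d(k^*)^\dagger$ and $\det d=(k-\kappa)/(k-\kappa^*)$.

\subsection{Linearized equation}
For off-diagonal matrices $W$, the linearization of \eqref{nls} at $q$ reads
\begin{equation}\label{lin}
W_t=i\sigma_3\mathcal LW,\qquad \mathcal LW=W_{xx}+2(|q|^2-q_0^2)W-2\tr(QW)Q .
\end{equation}
A perturbation $w$ of $q$ corresponds to $W_{12}=w$, $W_{21}=-w^*$. We allow independent entries. This is the complexification of the physical flow and has the same operator norms.

If $q$ is bounded with all its derivatives, \eqref{lin} is a bounded perturbation of the free Schr\"odinger equation. It then has a propagator $U(t,s)$ on each $H^m(\R)$, $m=0,1,\dots$, and weak solutions that are locally bounded in $L^2$ are unique. Write $\langle Z\rangle=\frac12[\sigma_3,Z]$.

\begin{prop}\label{sq}
If $Z_x=[X,Z]$ and $Z_t=[T,Z]$, then $\langle Z\rangle$ solves \eqref{lin}. For two $L^2$ solutions $W,W'$ of \eqref{lin}, the integral $\int\tr(\sigma_3W'W)\,dx$ is constant in time.
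\end{prop}

\begin{proof}
Write the traceless part of $Z$ as $a\sigma_3+\sigma_3W$ with $W=\langle Z\rangle$. Then
\begin{gather*}
a_x=-\tr(QW),\qquad W_x=2ik\sigma_3W-2aQ,\\
W_t=-2kW_x-2ia\sigma_3Q_x+2i(|q|^2-q_0^2)\sigma_3W .
\end{gather*}
Differentiating the second equation and inserting it into the third gives \eqref{lin}. The conservation law holds because $\mathcal L$ is symmetric for the form $\int\tr(W'W)\,dx$.
\end{proof}

\section{The solution of the NLS with infinitely many high-order poles}

\subsection{Infinite Darboux products}
Start from a constant $q^{[0]}=p$ with $|p|=q_0$. Apply Proposition \ref{dress} successively, with arbitrary nonzero vectors, at a finite or infinite sequence of points $\kappa_j$ in the upper half-plane such that
\begin{equation}\label{RA}
|\kappa_j|\le R,\qquad \sum_j\Im\kappa_j\le A .
\end{equation}
Repetitions are allowed and produce high-order poles. Points on the cut are also allowed. Denote the results of the $j$-th step by $P_j,d_j,q^{[j]}$, and put
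\begin{equation}\label{qD}
q=p-4\sum_j(\Im\kappa_j)(P_j)_{12},\qquad D(x,t;k)=\cdots d_2(k)d_1(k).
\end{equation}
Let $\mathcal S(R,A)$ be the set of all such $q$, and let $\mathcal K$ be the closure of $\{\kappa_j,\kappa_j^*\}$. By \eqref{RA}, $\mathcal K$ can accumulate only on the real axis. Unless stated otherwise, constants $C,c>0$ depend only on $q_0,R,A$ and the number of derivatives taken.

\begin{prop}\label{prod}
Every $q\in\mathcal S(R,A)$ is a smooth solution of \eqref{nls} with $|q|\le q_0+2A$, and each of its derivatives is bounded by a constant $C$. The matrices $D^{\pm1}$ are analytic off $\mathcal K$ and equal $I$ at infinity, and $D$ maps solutions of the Lax pair of $p$ to those of $q$. For every $d>0$,
\begin{equation}\label{Db}
\|\partial_x^lD^{\pm1}(x,t;k)\|\le C(d)\qquad\text{if }\operatorname{dist}(k,\mathcal K)\ge d .
\end{equation}
If no $\kappa_j$ lies on the cut, then $q$ satisfies \eqref{bc} for some constants $q_\pm$.
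\end{prop}

\begin{proof}
Clearly $|q^{[j]}|\le q_0+2A$. The projector $P=P_j$ satisfies
\[
P_x=(I-P)XP+PX^\dagger(I-P),
\]
with $X$ evaluated at $q^{[j-1]}$ and $\kappa_j$. The same equation holds for $P_t$ with $T$ in place of $X$. Suppose the $x$-derivatives of all $q^{[j]}$ up to order $l$ are uniformly bounded. Then those of all $P_j$ are uniformly bounded up to order $l+1$, and by \eqref{RA} so are those of all $q^{[j]}$. By induction all $x$-derivatives are bounded, and the equation for $P_t$ then bounds the mixed derivatives.

At distance at least $d$ from $\mathcal K$, each derivative of $d_j^{\pm1}-I$ is therefore $O(\Im\kappa_j/d)$. So the series and the product in \eqref{qD} converge uniformly with all derivatives. This gives all claims but the last.

Let $\kappa_j$ be off the cut, and suppose that $q^{[j-1]}$ tends to a constant of modulus $q_0$ as $x\to+\infty$. The limit of $X$ has the eigenvalues $\pm i\lambda(\kappa_j)$, whose real parts are nonzero. The ratio $r$ of the coordinates of $\varphi$ in its eigenbasis obeys $|r|_x=\mu|r|+o(1)(1+|r|^2)$ with $\mu\ne0$. Hence $r\to0$ or $r\to\infty$, and $P_j$ tends to the orthogonal projector onto one of the two eigenvectors.

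The limit of $d_j$ then conjugates the old limit of $X$ to the new one. Since $\det X=k^2+|q|^2$, the limit of $q^{[j]}$ has modulus $q_0$. It takes one of two values and is continuous in $t$, so it is constant. The same argument applies as $x\to-\infty$, and uniform convergence passes \eqref{bc} to $q$.
\end{proof}

\subsection{Solution of the Riemann-Hilbert problem}
Take the data of Section 2.2, finite or infinite in number, with
\begin{equation}\label{sum}
R=\sup_j|k_j|<\infty,\qquad A=\sum_jn_j\Im k_j<\infty .
\end{equation}
Since $|\Im\hat z_j|\le\Im z_j\le2\Im k_j$, the following products converge:
\[
\Lambda_1=\prod_j\Big(\frac{z-z_j^*}{z-z_j}\Big)^{n_j},\qquad
\Lambda_2=\prod_j\Big(\frac{z-\hat z_j}{z-\hat z_j^*}\Big)^{n_j},\qquad
p=q_-\prod_j\Big(\frac{z_j^*}{z_j}\Big)^{n_j}.
\]
We use this $p$ as the seed, and list $k_1$ ($n_1$ times), $k_2$ ($n_2$ times), and so on as the sequence $\kappa_j$. Near $k_j$ define
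\[
\varphi_j(k)=Y_1e^{i\theta}-c_jY_2e^{-i\theta},\qquad c_j=\rho_{z_j}\Lambda_2/\Lambda_1 .
\]
This is an analytic, nonvanishing family of solutions of the Lax pair of $p$.

When the turn of $k_j$ comes, multiply $\varphi_j$ by the factors already built, which are invertible at $k_j$, and call the result $\varphi(k)$. Apply Proposition \ref{dress} with the vector $\varphi(k_j)$, and replace $\varphi$ by $d\varphi/(k-k_j)$. The new family is analytic. It is nonzero at $k_j$ because
\[
\varphi(k_j)^\dagger\,\frac{d(k)\varphi(k)}{k-k_j}=\frac{\varphi(k_j)^\dagger\varphi(k)}{k-k_j^*}.
\]
So the step can be repeated $n_j$ times. The later factors are analytic at $k_j$, and hence
\begin{equation}\label{van}
D\varphi_j=O\big((k-k_j)^{n_j}\big).
\end{equation}

We now check that
\begin{equation}\label{M}
M(z)=D(k(z))\,Y(z)\operatorname{diag}(\Lambda_1,\Lambda_2)
\end{equation}
solves the RH problem. Property (1) follows from $p\Lambda_2(0)=q_-$ and $p^*\Lambda_1(0)=q_-^*$. Since
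\[
2z(k-k_j)=(z-z_j)(z-\hat z_j^*),\qquad 2z(k-k_j^*)=(z-z_j^*)(z-\hat z_j),
\]
property (2) holds, and $\Lambda_1\Lambda_2\det D=1$. Thus $\det M=1+q_0^2/z^2$. By \eqref{van}, the function $M_1-\rho_{z_j}e^{-2i\theta}M_2=\Lambda_1e^{-i\theta}D\varphi_j$ is analytic at $z_j$.

To obtain the other conditions in (3), put $\tilde z=-q_0^2/z$. We have
\begin{gather*}
\sigma_2D(k^*)^*\sigma_2=D(k)/\det D(k),\qquad \sigma_2Y(z^*)^*\sigma_2=Y(z),\qquad \Lambda_l(z^*)^*=1/\Lambda_l(z),\\
\tfrac izY(\tilde z)\sigma_3Q_0=Y(z),\qquad q_-\Lambda_1(\tilde z)=p\Lambda_2(z).
\end{gather*}
These identities give
\begin{equation}\label{sym}
M(z)=\sigma_2M(z^*)^*\sigma_2=\frac izM(\tilde z)\sigma_3Q_- .
\end{equation}
The first symmetry carries the condition at any $v$ to the one at $v^*$. As $\theta$ changes sign under $z\mapsto\tilde z$, the second gives
\[
M_1(z)-\rho_{\hat z_j}(z)e^{-2i\theta(z)}M_2(z)
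=\frac{iq_-^*}z\Big[M_2(\tilde z)-\frac{q_-}{q_-^*}\rho_{\hat z_j}(z)e^{2i\theta(\tilde z)}M_1(\tilde z)\Big].
\]
By \eqref{adm} and the condition at $z_j^*$, this is analytic at $\hat z_j$. Thus (3) holds. Expanding \eqref{M} at infinity shows that $-i\lim zM_{12}$ is the function $q$ in \eqref{qD}.

Next let the poles be finite in number. A solution of the homogeneous linear system is a rational row $\mathbf m$ that satisfies (2) and (3), is regular at $0$, and vanishes at infinity. By (3), near each pole $\mathbf m$ and $M$ are analytic functions times the same triangular matrix of determinant one. So $z\,\mathbf m\operatorname{adj}M$ is entire and bounded, and equals a constant row $\mathbf a$. Then
\[
\mathbf aM=(z+q_0^2/z)\,\mathbf m,\qquad\text{so that}\qquad \mathbf aM(\pm iq_0)=0 .
\]
The range of $M(iq_0)$ contains a vector $e\ne0$. By \eqref{sym}, the range of $M(-iq_0)$ contains $\sigma_2e^*$, which is orthogonal to $e$. Hence $\mathbf a=0$ and $\mathbf m=0$.

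Finally, as $x\to-\infty$ the exponentials in (3) tend to zero with all their $z$-derivatives. For finitely many poles, the matrix of the linear system then tends to the identity and its right side tends to zero, so $q\to q_-$. For infinitely many poles, the steps at $k_1,\dots,k_J$ solve a finite RH problem with modified norming constants and with $q_-$ replaced by $p\prod_{j\le J}(z_j/z_j^*)^{n_j}$. Uniform convergence as $J\to\infty$ again gives $q\to q_-$. Together with Proposition \ref{prod}, this proves the following theorem.

\begin{thm}\label{T1}
Assume \eqref{adm} and \eqref{sum}. For all norming constants and all $(x,t)$, formula \eqref{M} solves the RH problem, meromorphically outside the real accumulation points of the poles. The potential $q$ belongs to $\mathcal S(R,A)$. It is a smooth solution of \eqref{nls} and \eqref{bc} with the prescribed $q_-$, and $|q|\le q_0+2A$. For finitely many poles the solution $M$ is unique, and the determinant of the linear system never vanishes.
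\end{thm}

\begin{rem}
The poles $k_j=q_0(1+4^{-j}i)$ with orders $n_j=2^j$ are admissible. The summability in \eqref{RA} is needed if arbitrary vectors are allowed. Indeed, the familiar choice $(P_j)_{12}(0,0)=-p/(2q_0)$ gives $|q^{[J]}(0,0)|=q_0+2\sum_{j\le J}\Im\kappa_j$.
\end{rem}

\section{The linearized flow around high-order pole solutions}

Fix $q\in\mathcal S(R,A)$, and put $R_0=2(R+q_0)$, $\xi=x-y$ and $\tau=t-s$. The map $q\mapsto q^*(x,-t)$ replaces $\kappa_j$ by $-\kappa_j^*$ and preserves $\mathcal S(R,A)$. We may therefore assume $\tau\ge0$.

\subsection{Contour integral representation}
Write $D=D(x,t;k)$, $D'=D(y,s;k)$ and $\vartheta=\lambda(\xi-2k\tau)$. The transfer matrix
\begin{equation}\label{Psi}
\Psi(k)=D\big(e^{i\vartheta}\Pi_++e^{-i\vartheta}\Pi_-\big)D'^{-1}
\end{equation}
solves the Lax pair of $q$ in $(x,t)$ and equals $I$ at $(y,s)$. It is therefore \emph{entire} in $k$, with determinant one. The formula is unchanged when $\lambda$ is replaced by $-\lambda$.

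For an off-diagonal matrix $V$ put $V'=D'^{-1}VD'$, and define linear maps by
\begin{gather*}
EV=\langle\Psi V\Psi^{-1}\rangle,\qquad K_\pm=e^{\pm2i\vartheta}a_\pm,\qquad a_\pm V=\langle D\Pi_\pm V'\Pi_\mp D^{-1}\rangle,\\
K_0V=\tr(\Pi_+V')\,\langle D(\Pi_+-\Pi_-)D^{-1}\rangle .
\end{gather*}
Since $V'$ is traceless, \eqref{Psi} gives
\begin{equation}\label{E}
E=K_++K_-+K_0 .
\end{equation}
For $|k|\ge R_0$ the maps $a_\pm$ and $K_0$ are analytic and bounded, with all their derivatives in $x$ and $y$. As $k\to\infty$, we have $D,D'=I+O(1/k)$ and $\Pi_+=\operatorname{diag}(1,0)+O(1/k)$. Hence $K_0=O(k^{-2})$, and
\begin{equation}\label{apm}
a_+V=\begin{pmatrix}0&V_{12}\\0&0\end{pmatrix}+O(1/k),\qquad
a_-V=-\begin{pmatrix}0&0\\V_{21}&0\end{pmatrix}+O(1/k).
\end{equation}

Let $C_\pm$ be the upper and lower semicircles from $-R_0$ to $R_0$. Let $\Gamma_\pm$ be the real line with $[-R_0,R_0]$ replaced by $C_\pm$. The integrals of $E$ and of $K_0$ around $|k|=R_0$ vanish, so \eqref{E} gives
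\begin{equation}\label{swap}
\int_{C_+}K_+\,dk-\int_{C_-}K_-\,dk=\int_{C_-}K_+\,dk-\int_{C_+}K_-\,dk .
\end{equation}
For an off-diagonal $V\in C_c^\infty(\R)$ define
\begin{equation}\label{W}
W(x,t)=\frac1\pi\int_{\Gamma_+}\!\int_\R K_+V(y)\,dy\,dk-\frac1\pi\int_{\Gamma_-}\!\int_\R K_-V(y)\,dy\,dk .
\end{equation}
By \eqref{swap}, the contours $\Gamma_+$ and $\Gamma_-$ may be exchanged. Integration by parts in $y$ shows that the inner integrals decay rapidly in $k$. Thus $W$ is smooth, and it solves \eqref{lin} by Proposition \ref{sq}.

To find its initial value, put $\tau=0$ and truncate the contours at $|k|=L$. For $\xi>0$, deform them to semicircles of radius $L$. For $\xi<0$, exchange them first. The exponentials $e^{\pm2ik\xi}$ are then bounded on the contours. By \eqref{apm}, the truncated kernel for bounded $\xi$ is
\[
\frac{\sin2L\xi}{\pi\xi}\,\mathrm{Id}+O\Big(\int_0^\pi e^{-2L|\xi|\sin\alpha}\,d\alpha\Big).
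\]
Dirichlet's theorem and dominated convergence give $W(x,s)=V(x)$. The estimates below show that $W$ is locally bounded in $L^2$. By uniqueness, $W=U(t,s)V$.

\subsection{Large spectral parameter}
Let $\chi$ be a smooth function of $\Re k$, equal to $1$ for $|\Re k|\le R_0+1$ and to $0$ for $|\Re k|\ge R_0+2$. Insert $1=(1-\chi)+\chi$ in \eqref{W}.

In the part with $1-\chi$ the variable $k$ is real. Expand each of the four factors $D^{\pm1},D'^{\pm1}$ in powers of $1/k$. By \eqref{Db} and Cauchy's estimate on $|k|=R_0/2$, the coefficient of $k^{-n}$ is $O((R_0/2)^n)$, with all its spatial derivatives. Take $2\lambda$ as the integration variable.

Entry by entry, a term of total degree $n$ is then a product of three operators. They are multiplication by a function of $y$, a Fourier multiplier with symbol $O(R_0^{-n})$, and multiplication by a function of $x$. Its norm on $H^m$ is $O(2^{-n})$, and there are $O((n+1)^3)$ such terms. Hence this part of \eqref{W} is bounded in $H^m$ by $C\|V\|_{H^m}$, uniformly in $t$ and $s$.

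The remaining part is an integral operator with kernel
\[
G=\frac1\pi\int_{\Gamma_+}\chi K_+\,dk-\frac1\pi\int_{\Gamma_-}\chi K_-\,dk .
\]
We shall show that $\|\partial_x^lG\|\le g_\tau(\xi)$, where
\begin{equation}\label{g}
g_\tau(\xi)=\frac{Ce^{\gamma\tau}}{\sqrt{1+\tau}}\,e^{-c|\xi|/\sqrt{1+\tau}}+\frac{Ce^{(\gamma-c)\tau}}{(1+|\xi|)^2}.
\end{equation}
Identities \eqref{E} and \eqref{swap} may be differentiated in $x$. On the contours, $\partial_x^lK_\pm$ is again $e^{\pm2i\vartheta}$ times a bounded analytic amplitude. For bounded $k$, the equation $\Psi_x=X\Psi$ and $\det\Psi=1$ give $\|\partial_x^lE\|\le C\|\Psi\|^2$. Nothing else is used below, so we write the proof for $l=0$.

\subsection{The far region}
On $\Gamma_\pm\cap\operatorname{supp}\chi$ we have $|k/\lambda|\ge c$ and $|\Im(k\lambda)|\le C|\Im\lambda|$, and $\Im\lambda$ has the sign of $\Im k$. Hence there is a constant $\nu$ such that, for $|\xi|\ge\nu(1+\tau)$,
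\[
\xi\,\Im k\,\Im\vartheta\ge0,\qquad |\partial_k\vartheta|\ge c|\xi|,\qquad |\partial_k^2\vartheta|+|\partial_k^3\vartheta|\le C|\xi|
\]
on these contours. For $\xi>0$, both exponentials in $G$ have modulus at most one. For $\xi<0$ the same is true after using \eqref{swap}. We integrate by parts twice. The corners contribute nothing, because the integrands are analytic there. This gives $\|G\|\le C\xi^{-2}$, which is \eqref{g} in this region.

\subsection{The near region}
Let $|\xi|\le\nu(1+\tau)$. The case $\tau\le1$ is trivial, so let $\tau\ge1$ and $\zeta=\xi/\tau$, with $|\zeta|\le2\nu$. Define
\[
f(k)=-2\Im\big[\lambda(\zeta-2k)\big],\qquad\text{so that}\qquad |e^{2i\vartheta}|=e^{\tau f},
\]
and put $\eta=\gamma/4$. The function $|f|$ does not depend on the sign of $\lambda$ and is continuous in $(k,\zeta)$. It vanishes on the real axis and at $\pm iq_0$. The next estimate holds even at the poles.

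\begin{prop}\label{key}
If $|k_0|\le R_0$ and $|f(k_0)|\ge\eta$, then $\|E(k_0)\|\le Ce^{\tau|f(k_0)|}$.
\end{prop}

\begin{proof}
By uniform continuity there is $r>0$, depending only on $q_0$ and $R$, such that $|f|\ge\eta/2$ for $|k-k_0|<2r$. This disc avoids the real axis and the branch points. On it we choose the analytic branch of $\lambda$ for which $f>0$.

In the smaller disc $|k-k_0|<r$ we have $|\Im k|\ge r$ and $|\lambda|\ge r$. Thus $\Pi_\pm$ are bounded there, and by \eqref{RA} this disc contains at most $A/r$ points of $\mathcal K$. It follows that some circle about $k_0$, of radius less than $r$, has distance at least $r/(2+2A/r)$ from $\mathcal K$. On that circle
\[
e^{-i\vartheta}\Psi=D\big(\Pi_++e^{-2i\vartheta}\Pi_-\big)D'^{-1}
\]
is bounded by $C$, by \eqref{Db}. The left side is analytic in the whole disc, so the maximum principle gives $\|\Psi(k_0)\|\le Ce^{\tau|f(k_0)|/2}$. The claim follows from $\|E\|\le C\|\Psi\|^2$.
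\end{proof}

The real parts of the contours contribute $O(1)$ to $G$. We estimate $\int_{C_+}K_+\,dk$. The integral over $C_-$ is treated in the same way with $-f$ in place of $f$, because $f(k^*)=-f(k)$.

Choose a smooth $\beta:\R\to[0,1]$ with $\beta=0$ on $(-\infty,\eta]$ and $\beta=1$ on $[2\eta,\infty)$. On $C_+$, identity \eqref{E} gives
\[
K_+=\beta(f)E+(1-\beta(f))K_+-\beta(f)(K_-+K_0)=\beta(f)E+O(e^{2\eta\tau}).
\]
The right bank of the upper half of the cut is parametrized by $k(\lambda)=i\sqrt{q_0^2-\lambda^2}$ with $0<\lambda<q_0$. There
\begin{equation}\label{om}
2i\vartheta=2i\lambda\xi+\tau\omega(\lambda),\qquad f=\omega(\lambda):=4\lambda\sqrt{q_0^2-\lambda^2}.
\end{equation}
On the left bank $f=-\omega\le0$. So $\beta(f)$ vanishes on the left bank, near the real axis and near $iq_0$.

Apply Stokes' formula to $\beta(f)E\,dk$ in the upper half-disc $|k|<R_0$ slit along the cut. Since $E$ is entire, the area integral involves only $\partial_{\bar k}\beta(f)$. This factor is bounded and is supported where $\eta\le f\le2\eta$. Proposition \ref{key} therefore yields
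\begin{equation}\label{cut}
\int_{C_+}K_+\,dk=-\int_0^{iq_0}\beta(f)E\,dk+O(e^{\gamma\tau/2}),
\end{equation}
with $f$ taken on the right bank.

The function $\omega$ has its only maximum at $\lambda_*=q_0/\sqrt2$, and
\[
\omega(\lambda)=\gamma-8(\lambda-\lambda_*)^2+O(|\lambda-\lambda_*|^3).
\]
Fix $h>0$ so small that, for $\lambda=\lambda_*+\mu+i\mu'$ with $|\mu|,|\mu'|\le h$, the function $k(\lambda)$ is analytic, $|k(\lambda)|\le R_0$, and
\[
\Re\big(2i\lambda\zeta+\omega(\lambda)\big)\ge2\eta,\qquad \Re\omega(\lambda)\le\gamma-4\mu^2+12\mu'^2 .
\]
By Proposition \ref{key}, the part of \eqref{cut} with $|\lambda-\lambda_*|>h$ is $O(e^{(\gamma-c)\tau})$. On the rest $\beta(f)=1$, and the integrand $E(k(\lambda))k'(\lambda)$ is analytic.

We move this segment to $\mu'=h\tau^{-1/2}\operatorname{sgn}\xi$. By Proposition \ref{key} and \eqref{om}, the two vertical sides contribute $O(e^{(\gamma-4h^2)\tau})$. The horizontal side contributes at most
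\[
Ce^{\gamma\tau-2h|\xi|/\sqrt\tau}\int_{-h}^he^{-4\tau\mu^2}\,d\mu\le C\tau^{-1/2}e^{\gamma\tau-2h|\xi|/\sqrt\tau}.
\]
Since $|\xi|\le2\nu\tau$, the terms $O(e^{(\gamma-c)\tau})$ are absorbed by the second term of \eqref{g} after decreasing $c$. This proves \eqref{g}. In particular,
\begin{equation}\label{gn}
\|g_\tau\|_{L^1}\le Ce^{\gamma\tau},\qquad \|g_\tau\|_{L^2}\le C(1+\tau)^{-1/4}e^{\gamma\tau}.
\end{equation}

\subsection{Lower bounds}
Assume now that $k_*=iq_0/\sqrt2\notin\mathcal K$. This is automatic for the solutions of Theorem \ref{T1}. In this subsection the constants also depend on $\operatorname{dist}(k_*,\mathcal K)$. For $\lambda$ near $\lambda_*$ put
\[
\psi(x,t;\lambda)=D(x,t;k(\lambda))\,Y_2(k(\lambda)+\lambda)\,e^{-i\lambda x-\tau\omega(\lambda)/2},\qquad Z=\psi\psi^Ti\sigma_2 .
\]
The vector $\psi$ solves the Lax pair. As $X$ and $T$ are traceless, $Z$ satisfies the hypothesis of Proposition \ref{sq}. The amplitude $DY_2$ is analytic on a fixed disc about $\lambda_*$ and is bounded there uniformly in $(x,t)$. Let $\mathcal I$ be the real diameter of the concentric disc of half the radius.

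For $F\in L^2(\mathcal I)$, the wave packet $W_F=\int_{\mathcal I}F(\lambda)\langle Z\rangle\,d\lambda$ solves \eqref{lin}. Expanding the amplitude in powers of $\lambda-\lambda_*$ and applying Plancherel's theorem to each term gives
\[
\|W_F(t)\|_{L^2}\le C\|Fe^{-\tau\omega}\|_{L^2(\mathcal I)} .
\]
For $V\in L^1\cap L^2$ define the continuous function
\[
\widehat V(\lambda)=\int_\R\tr\big(Z(x,s;\lambda)V(x)\big)\,dx,\qquad \lambda\in\mathcal I .
\]
The conservation law of Proposition \ref{sq} gives
\[
\int_{\mathcal I}F\widehat V\,d\lambda=\int_\R\tr\big(\sigma_3W_F(t)\,U(t,s)V\big)\,dx .
\]
Taking the supremum over $F$, we obtain
\begin{equation}\label{low}
\|U(t,s)V\|_{L^2}\ge c\,\|e^{\tau\omega}\widehat V\|_{L^2(\mathcal I)} .
\end{equation}
If $\widehat V(\lambda_*)\ne0$, restricting to a window of width comparable to $(1+\tau)^{-1/2}$ about $\lambda_*$ bounds the right side below by $c_V(1+\tau)^{-1/4}e^{\gamma\tau}$.

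For the operator norm, let $N$ be the off-diagonal part of $Z(x,s;\lambda_*)$. By \eqref{Db}, $\tr(NN^\dagger)=|\psi_1|^4+|\psi_2|^4\ge c$. Take $V=\beta_0(x/\sqrt{1+\tau})N^\dagger$, with a fixed nonzero bump function $\beta_0\ge0$. Then
\[
\|V\|_{H^m}\le C(1+\tau)^{1/4},\qquad \widehat V(\lambda_*)\ge c(1+\tau)^{1/2},\qquad |\partial_\lambda\widehat V|\le C(1+\tau).
\]
So $|\widehat V|\ge c(1+\tau)^{1/2}$ on a window of width $c(1+\tau)^{-1/2}$, and \eqref{low} gives $\|U(t,s)V\|_{L^2}\ge ce^{\gamma\tau}\|V\|_{H^m}$.

Combining Section 4.2, Young's inequality with \eqref{gn}, the density of $C_c^\infty$ and these lower bounds, we arrive at the main theorem.

\begin{thm}\label{T2}
Let $m\ge0$ be an integer and $\gamma=2q_0^2$.
\begin{enumerate}[(1)]
\item There is $C=C(q_0,R,A,m)$ such that, for every $q\in\mathcal S(R,A)$ and all $t,s\in\R$, with $\tau=|t-s|$,
\[
\|U(t,s)V\|_{H^m}\le C\|V\|_{H^m}+Ce^{\gamma\tau}\min\big\{\|V\|_{L^2},\ (1+\tau)^{-1/4}\|V\|_{L^1}\big\}.
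\]
In particular $\|U(t,s)\|_{H^m\to H^m}\le Ce^{\gamma\tau}$.
\item If $iq_0/\sqrt2$ is not a pole, then $\|U(t,s)\|_{H^m\to H^m}\ge ce^{\gamma\tau}$, with $c>0$ independent of $t$ and $s$.
\item Under the same condition, let $V\in H^m\cap L^1$ and $\widehat V(\lambda_*)\ne0$. For $t\ge s$, the norm $\|U(t,s)V\|_{H^m}$ lies between two positive multiples of $(1+\tau)^{-1/4}e^{\gamma\tau}$.
\end{enumerate}
\end{thm}

\section{The instability time}

Let $m\ge1$, and let $\|\cdot\|$ denote the $H^m$ norm. A perturbed solution $q+w$ with $w(s)=w_0$ satisfies the linearized equation with the source term
\[
\mathcal N(w)=2i\big(2q|w|^2+q^*w^2+|w|^2w\big).
\]
Since $H^m$ is an algebra, $\|\mathcal N(w)\|\le C\|w\|^2$ for $\|w\|\le1$, and the solution exists as long as $\|w\|$ stays bounded. For $\delta>0$ define
\[
\tau_\delta(w_0)=\sup\{\tau\ge0:\ \|w(t)\|<\delta\ \text{ for }s\le t\le s+\tau\}.
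\]

We use the standard bootstrap from linear to nonlinear growth, as in \cite{GuS}. Let $b(\tau)=\varepsilon(1+\tau)^{-\alpha}e^{\gamma\tau}$ with $\alpha\in\{0,\frac14\}$. Suppose that $\|U(s+\tau,s)w_0\|\le C_1b(\tau)$ for all $\tau\ge0$. As long as $\|w\|\le2C_1b\le1$, Duhamel's formula and Theorem \ref{T2}(1) give
\begin{equation}\label{duh}
\|w(s+\tau)-U(s+\tau,s)w_0\|\le C\,C_1^2\int_0^\tau e^{\gamma(\tau-\tau')}b(\tau')^2\,d\tau'\le C_2b(\tau)^2 .
\end{equation}
Put $b_0=\min\{1/(2C_1),\,C_1/(2C_2)\}$. As $\log b$ is convex, the maximum of $b$ on $[0,\tau]$ is $\max\{\varepsilon,b(\tau)\}$. By continuity, the bound $\|w\|\le2C_1b$ and \eqref{duh} both hold while this maximum is at most $b_0$. Thus, for small $\delta$ and $\varepsilon\ll\delta$, the time $\tau_\delta$ is not earlier than the time at which $b=\delta/(2C_1)$.

Conversely, suppose that $\|U(s+\tau,s)w_0\|\ge c_1b(\tau)$ at the time when $b(\tau)=2\delta/c_1$. If $2\delta/c_1\le\min\{b_0,\,c_1/(2C_2)\}$, then \eqref{duh} gives $\|w(s+\tau)\|\ge\delta$. So $\tau_\delta$ is not later than this time. As $\varepsilon\to0$, both times equal
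\[
\gamma^{-1}\big(\log\tfrac1\varepsilon+\alpha\log\log\tfrac1\varepsilon\big)+O(1).
\]

Parts (1) and (2) of Theorem \ref{T2} supply these hypotheses with $\alpha=0$ and $\varepsilon=\|w_0\|$, the second one for a suitable $w_0$. Part (3) supplies them with $\alpha=\frac14$ and $w_0=\varepsilon u$. For the matrix $V$ of a perturbation $u$ we have $\widehat V(\lambda_*)=-\ell(u)$, where
\[
\ell(u)=\int_\R\big(\psi_2^2\,u+\psi_1^2\,u^*\big)\,dx,\qquad \psi=\psi(x,s;\lambda_*).
\]
Since $\psi\ne0$, this is a nonzero continuous real-linear functional on $L^1$. We have proved the following theorem.

\begin{thm}\label{T3}
Let $m\ge1$, $q\in\mathcal S(R,A)$ and $s\in\R$.
\begin{enumerate}[(1)]
\item There are $C,b_0>0$, depending only on $q_0,R,A,m$, such that the perturbed solution exists and satisfies
\[
\|w(t)\|_{H^m}\le Ce^{2q_0^2|t-s|}\|w_0\|_{H^m}\qquad\text{as long as}\quad e^{2q_0^2|t-s|}\|w_0\|_{H^m}\le b_0 .
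\]
\item If $iq_0/\sqrt2$ is not a pole, then for each sufficiently small $\delta$, as $\varepsilon\to0$,
\[
\inf_{\|w_0\|_{H^m}=\varepsilon}\tau_\delta(w_0)=\frac1{2q_0^2}\log\frac1\varepsilon+O(1).
\]
\item Under the same condition, let $u$ belong to the open dense subset $\{\ell(u)\ne0\}$ of $H^m\cap L^1$. Then for each sufficiently small $\delta$, as $\varepsilon\to0$,
\[
\tau_\delta(\varepsilon u)=\frac1{2q_0^2}\Big(\log\frac1\varepsilon+\frac14\log\log\frac1\varepsilon\Big)+O(1).
\]
\end{enumerate}
The $O(1)$ terms may depend on $q$, $m$ and $\delta$, and in (3) also on $u$ and $s$.
\end{thm}

\textbf{Case (A):} One simple pole $k_1=i\kappa$ with $\kappa>q_0$ gives the Kuznetsov-Ma breather, whose period is $t_0=\pi/(2\kappa\sqrt{\kappa^2-q_0^2})$. By Theorem \ref{T2}, $\|U(t_0,0)^n\|$ is comparable to $e^{\gamma nt_0}$. So the Floquet operator on $L^2(\R)$ has spectral radius exactly $e^{2q_0^2t_0}$, however tall the breather is.

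\medskip
\textbf{Case (B):} One pole of order $N$ gives the solutions of \cite{PB} for $N=2$ and those of \cite[Section 3]{YTL} in general. The amplitude bound $q_0+2N\Im k_1$ grows with $N$. The growth rate and the two leading terms of the instability time do not depend on $N$.

\medskip
\textbf{Case (C):} Repeated steps at $\kappa_j=iq_0$ give the Peregrine solution and the rogue waves of higher order \cite{BM}. Steps inside the cut give Akhmediev breathers of any order. These solutions, and their superpositions with the preceding ones, belong to $\mathcal S(R,A)$ for suitable $R$ and $A$. The upper bounds apply to all of them. The lower bounds apply unless a step is taken at $iq_0/\sqrt2$.

\section{Conclusions}

The multiple high-order pole solutions of the focusing NLS equation under NZBCs have been shown to be regular, and the family has been enlarged to infinitely many poles with summable imaginary parts. The poles do not change the growth rate of perturbations, which remains $2q_0^2$. They affect the instability time of a generic localized perturbation only through a term that stays bounded as $\varepsilon\to0$.

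The proof splits the entire function $E$ into two oscillatory terms and a non-oscillatory one. Wherever one oscillatory term is large, it agrees with $E$ up to a bounded error. The contour can then be moved across any number of poles, and only the integral along the cut grows at the full rate.

Several questions are not settled here. The constants depend on the bound $R$ for the poles. The lower bounds are not proved when $iq_0/\sqrt2$ is a pole. Uniqueness for the RH problem is proved only for finitely many poles. The evolution after the time $\tau_\delta$ is not described.

\end{document}
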